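\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}

\title{Totally Positive Toeplitz Matrices and Harmonic Measure in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Rietsch, a totally positive unipotent Toeplitz matrix of size $N$ is determined by $N-1$ positive `quantum parameters'. Recovering the matrix amounts to finding the positive critical point of the superpotential of $GL_N/B$. Judd and L\"udenbach solved this problem tropically, by means of ideal fillings.

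In this paper we solve it over the real numbers as $N\to\infty$, for quantum parameters following any positive H\"older profile. We show that the profile determines a unique solid of revolution in $\R^3$, possibly with several sheets, through a condition on its harmonic measure. The ideal coordinates of the critical point converge to the distance from the origin in this solid, and the quantum Chern roots converge to the positions of its boundary circles. The normalised logarithmic derivative of the Toeplitz symbol converges to the Newtonian potential of the harmonic measure, which gives a counterpart of Edrei's formula for large finite matrices.

Finally, we deduce that the spectral radius of quantum multiplication by the first Chern class of $GL_N/B$ is asymptotic to $N^2$ times an explicit Bessel integral.
\end{abstract}

\tableofcontents

\section{Introduction}

A lower-triangular unipotent matrix is called totally positive if every minor that is not forced to vanish is positive. For Toeplitz matrices $(c_{i-j})$ this is a condition on the symbol $c(z)=1+c_1z+c_2z^2+\cdots$, and there are two very different parametrisation theorems.

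The first concerns infinite matrices. Edrei \cite{Edrei} proved that the symbols of the totally nonnegative ones are the functions $e^{\gamma z}\prod(1+\beta_iz)/\prod(1-\alpha_iz)$ with nonnegative summable parameters. For small real $z$ this reads
\begin{equation}\label{eq:edrei}
\frac{c'(z)}{c(z)}=\gamma+\sum_i\frac1{|z-\alpha_i^{-1}|}+\sum_i\frac1{|z+\beta_i^{-1}|}.
\end{equation}
The second concerns matrices of size $N$. Let $\Delta_k$ be the lower left $k\times k$ minor. Rietsch \cite{R03} proved that the quantum parameters $q_k=\Delta_{k-1}\Delta_{k+1}/\Delta_k^2$ identify the totally positive unipotent Toeplitz matrices with $\R_{>0}^{N-1}$. Her theorem comes from the quantum cohomology of $GL_N/B$, and it gives no formula for the matrix. To find the matrix one has to locate the positive critical point of Givental's superpotential \cite{Giv,R06}.

Over Puiseux series the leading exponents of this critical point are known. Judd \cite{Judd} encoded them in ideal fillings, and L\"udenbach \cite{Lud} introduced the ideal coordinates, whose valuations are the entries of the filling. Building on this, Rietsch \cite{R25a,R25b} compared the two parametrisations as $N\to\infty$, first tropically and then for sequences converging to an infinite Toeplitz matrix. Chung-Halpern and Rietsch \cite{CHR} have studied the corresponding limits for Grassmannians. These results do not describe $GL_N/B$ when the $q_k$ are all of order one, where $c_1$ grows linearly with $N$. This regime contains the point $q_1=\dots=q_{N-1}=1$ that appears in Gamma conjecture I \cite{GGI,Chow}. So what does the critical point look like there?

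The answer is given by potential theory in three dimensions. Take a solid of revolution in $\R^3$ which contains its axis, and run a Brownian motion from the origin until it leaves the solid. Label each boundary circle by the probability $t\in(0,1)$ of leaving between that circle and the positive end of the solid. Let $x(t)$ be the position of the circle along the axis and $r(t)$ its radius. We call $q(t)=r(t)^2/4$ the \emph{profile}. We allow the solid to have several sheets, and call the resulting objects \emph{tubes} (Definition \ref{def:tube}).

\begin{thm}\label{thm:main}
Let $q:[0,1]\to\R_{>0}$ be H\"older continuous. There is a unique tube with profile $q$. Consider totally positive unipotent Toeplitz matrices of size $N\to\infty$ whose quantum parameters satisfy $\max_k|q_k-q(k/N)|\to0$.
\begin{enumerate}
\item[(i)] Rescale Givental's quiver to a triangle, and identify this triangle with the meridian section of the tube by the explicit map \eqref{eq:Phi}. At the positive critical point, the vertical arrow coordinates, the horizontal arrow coordinates and the ideal coordinates converge in $L^1$ to
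\[
\tfrac12(\rho+x),\qquad \tfrac12(\rho-x),\qquad \rho
\]
respectively. Here $\rho$ is the distance from the origin and $x$ is the axial coordinate.
\item[(ii)] The Chern roots $x_1,\dots,x_N$ and the critical value $\W$ satisfy
\[
x_{\lceil tN\rceil}\to x(t)\ \text{ in } L^2(0,1),\qquad \frac{\W}{N^2}\to\int_0^1(1-2t)\,x(t)\,dt .
\]
\item[(iii)] For every $z\ge0$, the symbol $c(z)=\sum_{l<N}c_lz^l$ satisfies
\begin{equation}\label{eq:symbol}
\frac1N\,\frac{c'(z)}{c(z)}\to\int_0^1\frac{dt}{\sqrt{(z-x(t))^2+4q(t)}}.
\end{equation}
\end{enumerate}
\end{thm}

The two parametrisation theorems now take the same form. Up to a constant, \eqref{eq:edrei} is the Newtonian potential of unit point charges on the axis. In \eqref{eq:symbol} the points have become rings, and the quantum parameter $q_k$ prescribes the radius $2\sqrt{q_k}$ of the $k$-th ring. The positions of the rings are fixed by requiring that together they form a harmonic measure. We also obtain the growth of all rectangular minors (Proposition \ref{prop:minors}).

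For $q\equiv1$ the tube is a round cylinder, and the limits can be written using the modified Bessel functions $I_0$ and $K_0$.

\begin{cor}\label{cor:cyl}
Let $T_N$ be the spectral radius of quantum multiplication by the first Chern class of $GL_N/B$ at $q_1=\dots=q_{N-1}=1$. Then
\[
\frac{T_N}{N^2}\to\frac2\pi\int_0^\infty\Big(1-\frac1{I_0(\lambda)^2}\Big)\frac{d\lambda}{\lambda^2}\approx0.775 .
\]
At the positive critical point, the empirical distribution of the Chern roots converges to the law with characteristic function $1/I_0(2\lambda)$, and the Toeplitz entry $c_1$ satisfies
\[
\frac{c_1}N\to\frac1\pi\int_0^\infty \frac{K_0(\lambda)}{I_0(\lambda)}\,d\lambda .
\]
\end{cor}

Some of the ideas in the proof have well-known precedents. Variational limit shapes for dimers are due to Cohn, Kenyon and Propp \cite{CKP}. Ward \cite{Ward} linearised the continuum Toda equation by axisymmetric harmonic functions, and Kenyon and Prause \cite{KP} found a similar local linearisation for general gradient variational problems in the plane. Our local computation \eqref{eq:hodo} is an instance of these. What we add is the global solution of Rietsch's boundary problem by harmonic measure, and the convergence of the finite objects to it.

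The paper has three further sections. Section \ref{sec:finite} treats fixed $N$ and proves two stability lemmas. Section \ref{sec:tubes} constructs the tube and its map to the triangle. Section \ref{sec:limit} combines the two and proves the results above.

\section{Toeplitz matrices and the quiver}\label{sec:finite}

\subsection{Notation and definitions}

We index the vertices of Givental's quiver by pairs $(k,l)$ of positive integers with $k+l\le N+1$; our $(k,l)$ is $v_{N+1-l,k}$ in \cite{Lud}. Those with $k+l=N+1$ are star vertices and the rest are dot vertices. Each dot vertex indexes a vertical arrow $(k,l)\to(k,l+1)$ and a horizontal arrow $(k+1,l)\to(k,l)$. A real \emph{height function} $h$ on the vertices defines arrow coordinates, quantum parameters and the superpotential:
\[
a_{kl}=e^{h_{k,l+1}-h_{kl}},\quad b_{kl}=e^{h_{kl}-h_{k+1,l}},\quad q_k=a_{k,N-k}\,b_{k,N-k},\quad \W=\sum_{k+l\le N}(a_{kl}+b_{kl}).
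\]
Fixing the $q_k$ fixes the heights of the star vertices up to a common constant. With the convention $a_{k0}=b_{0l}=0$, the critical point conditions are
\begin{equation}\label{eq:crit}
a_{kl}+b_{k-1,l}=a_{k,l-1}+b_{kl}\qquad(k+l\le N).
\end{equation}
At a critical point the common value of the two sides is the ideal coordinate $m_{kl}$, see \cite[Section 4.3]{Lud}. Any positive solution of \eqref{eq:crit} will be called a \emph{flow}, whether or not it comes from a height function.

The \emph{Chern roots} are the net inflows at the star vertices,
\[
x_k=a_{k,N-k}-b_{k-1,N+1-k}\qquad(1\le k\le N).
\]
At a critical point they are the values of the standard degree two generators of the quantum cohomology ring \cite{Giv}. Summing \eqref{eq:crit} over the first $k$ columns gives
\begin{equation}\label{eq:partial}
x_1+\dots+x_k=\sum_{l\le N-k}b_{kl}.
\end{equation}
We will need the quadratic relation of that ring,
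\begin{equation}\label{eq:quad}
\sum_k x_k^2=2\sum_k q_k .
\end{equation}
To check it directly, put $E_j=\sum_{k+l=j+1}(a_{k,l-1}-b_{k-1,l})^2-2\sum_{k+l=j}a_{kl}b_{kl}$. Expand the squares, and use \eqref{eq:crit} together with the box relation $a_{k,l-1}b_{k-1,l}=a_{k-1,l-1}b_{k-1,l-1}$ for $k,l\ge2$. This gives $E_j=E_{j-1}$, so $E_N=E_1=0$.

\subsection{The critical point in terms of minors}

Take a totally positive unipotent Toeplitz matrix of size $N$. Its rectangular minors are
\[
D_{kl}=\det(c_{l+i-j})_{1\le i,j\le k}>0\qquad(k,l\ge0,\ k+l\le N).
\]
Thus $D_{0l}=D_{k0}=1$, $D_{1l}=c_l$ and $D_{k,N-k}=\Delta_k$. The Desnanot--Jacobi identity says that
\begin{equation}\label{eq:DJ}
D_{k+1,l}D_{k-1,l}+D_{k,l+1}D_{k,l-1}=D_{kl}^2\qquad(k,l\ge1,\ k+l<N).
\end{equation}

\begin{lem}\label{lem:minors}
The heights $h_{kl}=\log(D_{k-1,l}/D_{k,l-1})$ define a critical point with the same quantum parameters as the matrix. Its ideal coordinates satisfy
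\[
\log D_{kl}=-\sum_{i\le k,\ j\le l}\log m_{ij},\qquad \sum_{k+l\le N}\frac1{m_{kl}}=(N-1)c_1 .
\]
\end{lem}

\begin{proof}
We have
\[
a_{kl}=\frac{D_{k-1,l+1}D_{k,l-1}}{D_{kl}D_{k-1,l}},\qquad b_{kl}=\frac{D_{k+1,l-1}D_{k-1,l}}{D_{kl}D_{k,l-1}},
\]
so the quantum parameters agree. By \eqref{eq:DJ}, both sides of \eqref{eq:crit} equal
\[
m_{kl}=\frac{D_{k,l-1}D_{k-1,l}}{D_{kl}D_{k-1,l-1}}.
\]
The first formula follows by telescoping. For the second, set
\[
\pi_{kl}=\frac{D_{k-1,l-1}D_{k,l+1}}{D_{k-1,l}D_{kl}},\qquad \pi'_{kl}=\frac{D_{k-1,l-1}D_{k+1,l}}{D_{k,l-1}D_{kl}},\qquad \pi_{k0}=\pi'_{0l}=0.
\]
Then \eqref{eq:DJ} gives $1/m_{kl}=\pi_{kl}+\pi'_{kl}$ if $k+l<N$, and $1/m_{kl}=\pi_{k,l-1}+\pi'_{k-1,l}$ if $k+l>2$. So $\sum_{k+l=j}1/m_{kl}$ is the same for $j=2,\dots,N$, and equals $1/m_{11}=c_1$.
\end{proof}

\begin{ex}[The ball]\label{ex:ball}
For $c_l=\gamma^l/l!$ the hook length formula gives the minors
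\[
D^\gamma_{kl}=\prod_{i\le k,\ j\le l}\frac{\gamma}{i+j-1}.
\]
Hence $a_{kl}=l/\gamma$ and $b_{kl}=k/\gamma$. Take $\gamma=N$ and $k/N\to t$. Then $x_k\to1-2t$ and $2\sqrt{q_k}\to2\sqrt{t(1-t)}$. These rings make up the unit sphere, and by Archimedes' theorem $dt$ is its normalised area measure. This is the harmonic measure of the ball seen from its centre.
\end{ex}

\subsection{Two stability lemmas}

For $y,y'>0$ let $K(y,y')=y\log(y/y')-y+y'$. We have $K(y,y')\ge(\sqrt y-\sqrt{y'})^2$. The first lemma is a case of the Pythagorean identity for relative entropy \cite{Csi}.

\begin{lem}\label{lem:entropy}
Let $(A_e)$ be the arrow coordinates of a positive critical point. Let $(A'_e)$ come from any height function with the same quantum parameters, and let $(A''_e)$ be any flow. Then
\[
\sum_e\big(\sqrt{A_e}-\sqrt{A'_e}\big)^2\le\sum_eK(A''_e,A'_e).
\]
\end{lem}

\begin{proof}
The numbers $\log(A_e/A'_e)$ are the increments along the arrows of a function which vanishes at the star vertices. By \eqref{eq:crit} their sum against any flow is zero. Applying this to the flows $A$ and $A''$ gives
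\[
\sum K(A_e,A'_e)=\sum(A'_e-A_e)=\sum K(A''_e,A'_e)-\sum K(A''_e,A_e),
\]
and the last sum is nonnegative.
\end{proof}

In particular the positive critical point is unique. Now write $\delta_k^2,\delta_l^2$ for the centred second differences, and put
\[
\mathcal M(V)=e^{\delta_k^2V}+e^{\delta_l^2V}.
\]
Equation \eqref{eq:DJ} says that $\mathcal M(\log D)=1$. Adding a multiple of $kl$ to $V$ does not change $\mathcal M(V)$.

\begin{lem}\label{lem:compare}
Suppose $\mathcal M(V)\ge\mathcal M(V')$ on a finite subset of $\mathbb Z^2$, and $V\le V'$ at all neighbouring points outside it. Then $V\le V'$ on the subset.
\end{lem}

\begin{proof}
Otherwise $V-V'$ has a positive maximum on the subset. At a maximum point with $k$ as large as possible we have $\delta_k^2V<\delta_k^2V'$ and $\delta_l^2V\le\delta_l^2V'$, a contradiction.
\end{proof}

\section{Tubes and harmonic measure}\label{sec:tubes}

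In this section we construct the limiting objects. We describe a solid of revolution by a conformal parametrisation of its meridian section. This makes no distinction between one sheet and several.

\subsection{The Green function of a tube}

Let $S=\{\zeta=s+iy \mid 0<y<1\}$. We call the line $y=0$ the \emph{axis} and the line $y=1$ the \emph{wall}. Adding both lines and the two ends $s=\pm\infty$ to $S$ gives a closed disc $\bar S$.

Let $f:\R\to[r_-,r_+]$ be uniformly H\"older continuous, with $r_->0$. Let $R$ be the bounded harmonic function on $S$ which is $0$ on the axis and $f$ on the wall. Then
\begin{equation}\label{eq:R}
r_-y\le R\le r_+y .
\end{equation}
By reflection, $R=\operatorname{Im}\xi$ for a unique holomorphic function $\xi$ on $|y|<1$ with $\xi(0)=0$. On the axis $\xi$ is real and $r_-\le\xi'\le r_+$. The H\"older condition bounds $|\xi'|$ by an integrable power of $1-y$. So $\xi$ is continuous up to the wall and $\xi(s+iy)=\xi(s)+O(1)$.

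We regard $\xi$ as the point of a meridian half-plane with axial coordinate $\operatorname{Re}\xi$ and distance $R$ from the axis. Its parabolic coordinates are
\[
a=\tfrac12(|\xi|+\operatorname{Re}\xi),\qquad b=\tfrac12(|\xi|-\operatorname{Re}\xi).
\]
Thus $a+b=|\xi|$, $ab=R^2/4$ and $\sqrt\xi=\sqrt a+i\sqrt b$.

The flux form of a function $F$ is
\begin{equation}\label{eq:flux}
\theta_F=\tfrac12R\,(F_y\,ds-F_s\,dy)=bF_b\,da-aF_a\,db .
\end{equation}
The second expression holds where $\xi'\ne0$; it is the first one written in the conformal coordinate $\sqrt\xi$. The form $\theta_F$ is closed exactly when $\operatorname{div}(R\nabla F)=0$, which is the axisymmetric Laplace equation pulled back by $\xi$. For instance $\theta_{1/|\xi|}=d(b/|\xi|)$.

Rotating $S$ about the axis gives an open cylinder $\mathcal C\subset\R^3$, on which this equation becomes
\begin{equation}\label{eq:laplace}
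\operatorname{div}(\kappa\nabla F)=0,\qquad\kappa=R/y .
\end{equation}
The coefficient $\kappa$ is real analytic on $\mathcal C$, and lies in $[r_-,r_+]$ by \eqref{eq:R}. Since $\xi$ vanishes only at $0$, the function $1/|\xi|$ solves \eqref{eq:laplace} away from $0$.

Choose a radial cut-off $\chi$, equal to $1$ near $0$ and supported in a small ball whose radius depends only on $r_\pm$. The Poincar\'e inequality holds on $\mathcal C$. So by the Lax--Milgram theorem there is a unique $w\in H^1_0(\mathcal C)$ such that, on setting
\[
G=\frac{\chi}{|\xi|}+w,\qquad H=\frac1{|\xi|}-G,
\]
the function $H$ solves \eqref{eq:laplace} on all of $\mathcal C$. Both functions are axisymmetric, $H$ is real analytic, and $G>0$ by the maximum principle. Let $\sigma$ be the primitive of $-\theta_H$ which vanishes on the axis, and put
\[
\tau=b/|\xi|+\sigma .
\]
Then $d\tau=\theta_G$. Moreover $\tau=0$ on the positive half-axis and $\tau=1$ on the negative half-axis.

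\begin{lem}\label{lem:est}
There are $C,c,\vartheta>0$, depending only on $r_\pm$, with the following properties. In the region $|\zeta|\ge\frac12$, the function $G$ and the local $\vartheta$-H\"older seminorms of $G$ and $\tau$ are at most $Ce^{-c|s|}$, up to the wall. The same bound holds for $|\nabla G|$ where also $y\le\frac12$. On the wall $G=0$.
\end{lem}

\begin{proof}
Since $|R|\le r_+$, all derivatives of $\xi$ and $\kappa$ are uniformly bounded on $y\le\frac34$. In particular $|\xi|\ge r_-|\zeta|/2$ on a ball of uniform radius, which we take to contain the support of $\chi$. Hence $\operatorname{div}(\kappa\nabla w)$ is uniformly bounded and supported in this ball.

Test the equation for $w$ against $e^{2c\min(|s|,L)}w$, with $c$ small. Use the Poincar\'e inequality on cross-sections, and let $L\to\infty$. This gives $\int e^{2c|s|}(w^2+|\nabla w|^2)\le C$. The claims about $G$ now follow from interior estimates and the De Giorgi--Nash estimate at the boundary \cite[Chapter 8]{GT}.

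Near the wall, Caccioppoli's inequality then bounds $\int|\nabla G|^2$ over the part of $S$ in a disc of radius $\epsilon$ by $Ce^{-2c|s|}\epsilon^{2\vartheta}$. As $|\nabla\tau|\le r_+|\nabla G|$, Morrey's lemma gives the claim about $\tau$.
\end{proof}

It follows that $\tau$ tends exponentially fast to $0$ as $s\to+\infty$, and to $1$ as $s\to-\infty$.

\begin{defn}\label{def:tube}
A \emph{tube} is a map $\xi$ as above. It has \emph{profile} $q$ if $R=2\sqrt{q(\tau)}$ on the wall.
\end{defn}

For now we extend $q$ by constants outside $[0,1]$. Proposition \ref{prop:homeo} will show that $\tau$ maps the wall homeomorphically onto $(0,1)$, and we define $x(t)$ to be $\operatorname{Re}\xi$ at the point of the wall where $\tau=t$.

If $\xi$ is injective then rotating $\xi(S)$ gives a solid, and $G$ is its Green function with pole at the origin. Along the wall, $|d\tau|$ is the flux of $G/4\pi$ through the boundary, which is the harmonic measure. So in this case we recover the description in the introduction.

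\begin{prop}\label{prop:exist}
Every positive H\"older continuous function $q$ on $[0,1]$ is the profile of a tube.
\end{prop}

\begin{proof}
Let $r_\pm$ be the extreme values of $2\sqrt q$. Let $\mathcal K$ be the set of functions on the wall with limits $1$ and $0$ at $-\infty$ and $+\infty$ which satisfy the H\"older bound of Lemma \ref{lem:est}. This set is nonempty, convex, and compact in the supremum norm. Given $\tau_0\in\mathcal K$, form the tube with $f=2\sqrt{q\circ\tau_0}$ and restrict its function $\tau$ to the wall. This defines a map $\mathcal K\to\mathcal K$.

The map is continuous. Indeed, uniform convergence of $f$ implies uniform convergence of $\kappa$ and locally uniform convergence of $\xi$, hence convergence of $w$ in $H_0^1$. Interior estimates give pointwise convergence of $\tau$ on $S$. Lemma \ref{lem:est} turns this into uniform convergence on the wall. Schauder's theorem now provides a fixed point, and its tube has profile $q$.
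\end{proof}

\subsection{The coordinate change}

Let $\T=\{(u,v)\mid u,v>0,\ u+v<1\}$. Given a tube, we define
\begin{equation}\label{eq:Phi}
\Phi=(u,v),\qquad u=\tau-bG,\qquad v=1-\tau-aG .
\end{equation}
Equivalently,
\begin{equation}\label{eq:Phi2}
u=bH+\sigma,\qquad v=aH-\sigma .
\end{equation}

\begin{prop}\label{prop:homeo}
The map $\Phi$ is a diffeomorphism $S\to\T$ and extends to a homeomorphism $\bar S\to\bar\T$. It sends the positive half-axis, the negative half-axis and the wall to the sides $u=0$, $v=0$ and $u+v=1$ respectively.
\end{prop}

\begin{proof}
By \eqref{eq:Phi2}, Lemma \ref{lem:est} and the linear growth of $\xi$, the map is continuous on $\bar S$. It sends $0,+\infty,-\infty$ to $(0,0),(0,1),(1,0)$, and it sends the three boundary arcs into the three stated lines. So about a point off these lines, $\Phi(\partial\bar S)$ has winding number $-1$ if the point is in $\T$, and $0$ otherwise.

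Where $\xi'\neq0$, equation \eqref{eq:flux} gives $\tau_a=bG_b$ and $\tau_b=-aG_a$. Therefore
\[
u_a=b(G_b-G_a),\qquad v_b=a(G_a-G_b),\qquad u_b=v_a=-(G+aG_a+bG_b),
\]
and in particular
\begin{equation}\label{eq:hodo}
u_b=v_a,\qquad au_a+bv_b=0 .
\end{equation}
In the coordinate $\sqrt a+i\sqrt b$, these equations say that $\sqrt a\,du-i\sqrt b\,dv$ is a form of type $(1,0)$. By continuity this holds on all of $S$.

The map $\Phi$ is real analytic and nonconstant. So at any $\zeta_0\in S$, the lowest nonconstant Taylor term of $\sqrt{a(\zeta_0)}\,u-i\sqrt{b(\zeta_0)}\,v$ is a nonzero multiple of $(\zeta-\zeta_0)^n$ for some $n\ge1$. Hence $\zeta_0$ is isolated in its fibre and has local degree $-n$. In particular $\Phi$ is open on $S$. Comparing with the winding numbers, we see that $\Phi(S)=\T$, that each point of $\T$ has one preimage, and that $n=1$ everywhere. This proves the first claim.

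The fibre over $p\in\partial\T$ is the intersection of the closures of the connected sets $\Phi^{-1}(\T\cap B_\epsilon(p))$. It is therefore a point or an arc of $\partial\bar S$, and it remains to exclude arcs. On each half-axis $\Phi$ is real analytic and nonconstant. On the wall $u=\tau$. If $\tau$ were constant on an interval of the wall, then $G$ would have no flux through it. Extending $G$ by zero and $R$ by a positive constant, we would get a nonnegative weak solution of $\operatorname{div}(R\nabla G)=0$ across the interval. This contradicts the Harnack inequality.
\end{proof}

From now on we use $\Phi$ to regard $a$ and $b$ as functions on $\bar\T$. They are continuous away from the two corners $(1,0)$ and $(0,1)$. For a tube with profile $q$ they satisfy
\begin{equation}\label{eq:bdry}
a(u,0)=b(0,v)=0,\qquad (ab)(t,1-t)=q(t),\qquad (a-b)(t,1-t)=x(t).
\end{equation}
Moreover $a(0,v)$ increases from $0$ to $\infty$. We write $v(z)$ for its inverse function.

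\begin{lem}\label{lem:bounds}
Let $d$ be the distance to the nearer of $(1,0)$ and $(0,1)$. There are $C,c>0$ such that on $\T$
\[
c(u+v)\le a+b\le C(1+|\log d|),\qquad ab\ge c\,uv .
\]
In particular $a$, $b$, $|\log a|$ and $|\log b|$ are bounded by a multiple of $\Lambda=1+|\log u|+|\log v|$.
\end{lem}

\begin{proof}
Near the origin $u+v=(a+b)H$, and away from it $|\xi|$ is bounded below. This gives the first inequality. The second follows from $|\xi|\le C(1+|s|)$ and $d\le C(1+|s|)e^{-c|s|}$.

For the third it suffices, by \eqref{eq:R}, to show that $uv=O(y^2)$ when $y\le\frac12$. If $|s|\le1$ this follows from \eqref{eq:Phi2}, since $ab$ and $\sigma$ are $O(y^2)$. If $|s|\ge1$ then $\tau_y=-\frac12RG_s=O(y)$. So $u\le\tau=O(y^2)$ for $s\ge1$, and $v\le1-\tau=O(y^2)$ for $s\le-1$.
\end{proof}

\subsection{Conservation laws}

By \eqref{eq:hodo}, a form $P(a,b)\,du+Q(a,b)\,dv$ is closed on $\T$ whenever
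\begin{equation}\label{eq:PQ}
P_a=Q_b,\qquad bP_b+aQ_a=0 .
\end{equation}
The two basic examples are
\begin{equation}\label{eq:forms}
d\psi=a\,du+b\,dv,\qquad dh=-\log b\,du+\log a\,dv .
\end{equation}
They are the continuous versions of the critical point conditions and the box relations. By \eqref{eq:bdry} we may take $\psi=0$ on the sides $u=0$ and $v=0$.

\begin{lem}\label{lem:laws}
For a tube with profile $q$, and for $z>0$, we have
\begin{gather*}
\iint_\T(a+b)\,du\,dv=\int_0^1(1-2t)\,x(t)\,dt,\qquad \int_0^1x(t)^2\,dt=2\int_0^1q(t)\,dt,\\
\frac{v(z)}z=\int_0^1\frac{dt}{\sqrt{(z-x(t))^2+4q(t)}} .
\end{gather*}
At $z=0$ the last integral equals $H(0)$.
\end{lem}

\begin{proof}
We integrate closed forms around $\partial\T$. By Lemma \ref{lem:bounds}, small arcs around the two singular corners contribute nothing in the limit.

First, $\psi(t,1-t)=\int_0^tx$ and $\int_0^1x=0$. Each of $\iint a$ and $\iint b$ equals $\int_0^1\psi(t,1-t)\,dt$, which gives the first formula.

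Next, the form $(a^2-2ab)\,du+(2ab-b^2)\,dv$ satisfies \eqref{eq:PQ}. It vanishes along $u=0$ and $v=0$, and restricts to $(x^2-2q)\,dt$ on the third side. This gives the second formula.

Finally let $\varrho=|\xi-z|$, so that $\varrho^2=(a+b)^2-2z(a-b)+z^2$. Then
\[
\varrho_a=\frac{a+b-z}\varrho,\quad \varrho_b=\frac{a+b+z}\varrho,\quad \varrho_{aa}=\frac{4zb}{\varrho^3},\quad \varrho_{bb}=-\frac{4za}{\varrho^3}.
\]
Hence $(\varrho_b-1)\,du+(\varrho_a+1)\,dv$ satisfies \eqref{eq:PQ}. It is singular at the one point of the axis where $\xi=z$. On a semicircle of radius $\epsilon$ about that point in $S$, we have $|\varrho_a|\le1$, $\varrho_b=O(1/\epsilon)$ and $\nabla u=O(y)$. So the semicircle contributes $O(\epsilon)$.

The form vanishes along $v=0$. Along $u=0$ it is zero where $a<z$ and $2\,dv$ where $a>z$. Along the third side it is $(2z/\varrho-2)\,dt$. Thus
\[
2(1-v(z))+\int_0^1\Big(\frac{2z}\varrho-2\Big)dt=0,
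\]
which is the third formula. On the positive half-axis $v=aH$, so letting $z\to0$ gives the last claim.
\end{proof}

\section{The large rank limit}\label{sec:limit}

Throughout this section we fix a tube with profile $q$, and a sequence of matrices as in Theorem \ref{thm:main}. We identify an array indexed by the dot vertices with a step function on $\T$. The entry $(k,l)$ is its value on the cell
\[
C_{kl}=\Big(\frac{k-1}N,\frac kN\Big]\times\Big(\frac{l-1}N,\frac lN\Big],
\]
and the function is zero outside these cells.

\subsection{The limit of the critical point}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We build a flow from $\psi$ and a height function from $h$, and apply Lemma \ref{lem:entropy}.

Let $a''_{kl}$ be the mean of $a$ over the top side of $C_{kl}$, and $b''_{kl}$ the mean of $b$ over its right side. Integrating $d\psi$ around $C_{kl}$ and using \eqref{eq:bdry} gives \eqref{eq:crit}. So $(a'',b'')$ is a flow.

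Let $\log\tilde q_k$ be the mean of $\log q$ over the interval of length $1/N$ centred at $k/N$. Then $q_k/\tilde q_k\to1$ uniformly in $k$. Define a height function by
\[
h'_{kl}=N\,h\Big(\frac{k-\frac12}N,\frac{l-\frac12}N\Big)-\sum_{j<k}\log\frac{q_j}{\tilde q_j},
\]
and let $(a',b')$ be its arrow coordinates. The star vertices are sampled on the side $u+v=1$, along which $dh=-\log q\,dt$. Hence $h'$ has quantum parameters exactly $q_k$. By \eqref{eq:forms}, $\log a'_{kl}$ is the mean of $\log a$ over the segment of length $1/N$ going up from the centre of $C_{kl}$. Similarly $\log b'_{kl}$ is the mean of $\log b$ over the segment going right, plus $\log(q_k/\tilde q_k)$.

By continuity, $a',a''\to a$ and $b',b''\to b$ pointwise on $\T$. The mean of $\Lambda$ over any of the four segments attached to a cell is at most a constant times the infimum of $\Lambda$ on that cell. So by Lemma \ref{lem:bounds} and Jensen's inequality, the step functions $a',b',a'',b'',|\log a'|,|\log b'|$ are all at most $C\Lambda$. It follows that
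\[
K(a'',a')+K(b'',b')\le C\Lambda^2 .
\]
The left side tends to zero pointwise, so its integral tends to zero by dominated convergence.

Lemma \ref{lem:entropy} now shows that $\sqrt{a_{kl}}-\sqrt{a'_{kl}}$ and $\sqrt{b_{kl}}-\sqrt{b'_{kl}}$ tend to zero in $L^2(\T)$. Also $\sqrt{a'}\to\sqrt a$ and $\sqrt{b'}\to\sqrt b$ in $L^2(\T)$, again by dominated convergence. Hence $a_{kl}\to a$ and $b_{kl}\to b$ in $L^1(\T)$. Since translation is continuous in $L^1$, we also get $m_{kl}=a_{kl}+b_{k-1,l}\to a+b=|\xi|$.
\end{proof}

\begin{proof}[Proof that the tube is unique]
Let $\xi_1,\xi_2$ be tubes with profile $q$. The argument above applies to both, with the same sequence $q_k=q(k/N)$. So $\xi_1\circ\Phi_1^{-1}=\xi_2\circ\Phi_2^{-1}$. The diffeomorphism $\Phi_2^{-1}\circ\Phi_1$ of $S$ is therefore holomorphic. It fixes the boundary points $0$ and $\pm\infty$, so it is the identity and $\xi_1=\xi_2$.
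\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
The limit of $\W/N^2$ follows from (i) and Lemma \ref{lem:laws}.

Write $x^N(t)=x_{\lceil tN\rceil}$. By \eqref{eq:quad} and Lemma \ref{lem:laws},
\[
\int_0^1(x^N)^2\,dt=\frac2N\sum_kq_k\to2\int_0^1q\,dt=\int_0^1x^2\,dt .
\]
By \eqref{eq:partial} and (i), the primitives $\int_0^tx^N$ converge in $L^1$ to $\int_0^{1-t}b(t,v)\,dv=\int_0^tx$. Being bounded in $L^2$, the sequence $x^N$ thus converges weakly to $x$. The norms converge too, so the convergence is strong.
\end{proof}

\subsection{The limit of the Toeplitz matrix}

The entries $c_l$ are determined by a single column of the quiver, which $L^1$ convergence does not see. To reach them we use Lemma \ref{lem:compare}. Define
\[
U(u,v)=-\int_0^u\!\!\int_0^v\log(a+b),\qquad g(v)=-\int_0^v\log a(0,v')\,dv' .
\]
The function $g$ is continuous and strictly concave on $[0,1]$. For $u\le\frac12$, Lemma \ref{lem:bounds} bounds $|\log(a+b)|$ by a multiple of $1+|\log v|+|\log(1-v)|$. So dominated convergence gives
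\begin{equation}\label{eq:Ug}
\sup_{0\le v\le1-u}\Big|\frac{U(u,v)}u-g(v)\Big|\to0\qquad\text{as }u\to0 .
\end{equation}

\begin{prop}\label{prop:minors}
Uniformly over all $k,l\ge1$ with $k+l\le N$,
\[
\log D_{kl}=N^2\,U(k/N,l/N)+o\big(N\min(k,l)\big).
\]
\end{prop}

\begin{proof}
We first obtain the weaker error term $o(N^2)$. The sequence $\log\Delta_k$ vanishes at $k=0$ and $k=N$, and its second differences $\log q_k$ are bounded. So $\log\Delta_k\le Ck(N-k)$. With $\gamma=e^CN$ in Example \ref{ex:ball}, this gives $D\le D^\gamma$ on $k+l=N$. Lemma \ref{lem:compare} then gives $c_1\le e^CN$.

By Lemma \ref{lem:minors} and part (i), the step functions $m_{kl}+1/m_{kl}$ are bounded in $L^1$. The step functions $\log m_{kl}$ are therefore uniformly integrable, and converge in $L^1$ to $\log(a+b)$. Using Lemma \ref{lem:minors} again, we have uniformly
\begin{equation}\label{eq:weak}
\log D_{kl}=N^2U(k/N,l/N)+o(N^2).
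\end{equation}

Next fix $0<\epsilon<\frac12$, and let $k_0=\lfloor\eta N\rfloor$. We claim that if $\eta>0$ is small enough, then for all large $N$
\begin{equation}\label{eq:strip}
|\log D_{kl}-kNg(l/N)|\le3\epsilon kN\qquad(0\le k\le k_0,\ 0\le l\le N-k).
\end{equation}

On the four sides of this region the estimate holds with $\epsilon$ in place of $3\epsilon$. For $k=0$ and $l=0$ it is trivial. For $k=k_0$ it follows from \eqref{eq:Ug} and \eqref{eq:weak}, even with $\epsilon/2$. For $k+l=N$, the bound on second differences gives
\[
\Big|\frac{\log\Delta_k}k-\frac{\log\Delta_{k_0}}{k_0}\Big|\le C\eta N,
\]
so the estimate follows from the case $k=k_0$ and the continuity of $g$.

By \eqref{eq:DJ}, $\log D_{kl}$ is concave in $k$. This gives the lower bound in \eqref{eq:strip}. For the upper bound, write $v=l/N$ and consider
\[
V_{kl}=kN\big(g(v)+2\epsilon+\epsilon v(1-v)\big)+\sum_{j=1}^{k-1}(k-j)\log\frac{\epsilon j}N .
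\]
The last sum is nonpositive and at least $-kk_0\log\frac{eN}{\epsilon k_0}$, which is at least $-\epsilon kN$ for small $\eta$. Thus $kN(g+\epsilon)\le V\le kN(g+3\epsilon)$, and $\log D\le V$ on the four sides. Inside the region, concavity of $g$ gives
\[
\mathcal M(V)\le\frac{\epsilon k}N+e^{-2\epsilon k/N}\le1=\mathcal M(\log D).
\]
By Lemma \ref{lem:compare}, $\log D\le V$ throughout. This proves \eqref{eq:strip}.

We now use \eqref{eq:strip} and \eqref{eq:Ug} for $k\le k_0$, and \eqref{eq:weak} for $k>k_0$. As $\epsilon$ is arbitrary, the error is $o(Nk)$. The same argument with $k,u,a$ exchanged with $l,v,b$ shows that it is $o(Nl)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Taking $k=1$ and using \eqref{eq:Ug}, we get $N^{-1}\log c_l-g(l/N)\to0$ uniformly in $l$. So for $z>0$
\[
\frac1N\log c(z)\to\max_{0\le v\le1}\big(g(v)+v\log z\big).
\]
The maximum is attained only at $v=v(z)$, so the limit has derivative $v(z)$ with respect to $\log z$. The functions on the left are convex in $\log z$, and hence their derivatives converge. This gives $zc'(z)/(Nc(z))\to v(z)$, which is \eqref{eq:symbol} by Lemma \ref{lem:laws}.

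For $z=0$ we must show that $c_1/N\to H(0)$. Put $\gamma=NH(0)$, and let $U^0$ be defined like $U$ with $(u+v)/H(0)$ in place of $a+b$. Comparing sums with integrals in Example \ref{ex:ball} gives
\[
\log D^\gamma_{kl}=N^2U^0(k/N,l/N)+o\big(N\min(k,l)\big).
\]
Let $\epsilon>0$. Since $a+b=(u+v)/H$, there is $\eta>0$ such that $|U-U^0|\le\epsilon uv$ for $u+v\le\eta$. On the line $k+l=\lfloor\eta N\rfloor$ we have $N\min(k,l)=O(kl)$. So by Proposition \ref{prop:minors}, for large $N$,
\[
|\log D_{kl}-\log D_{kl}^\gamma|\le2\epsilon kl
\]
on that line. The functions $\log D^\gamma\pm2\epsilon kl$ satisfy $\mathcal M=1$, so Lemma \ref{lem:compare} extends the inequality to all points below the line. At $k=l=1$ it reads $|\log(c_1/\gamma)|\le2\epsilon$. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{rem}
Proposition \ref{prop:minors} and Theorem \ref{thm:main}(iii) hold under the much weaker hypothesis
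\[
\max_k\Big|\sum_{j\le k}\log\frac{q_j}{q(j/N)}\Big|=o(N).
\]
Indeed, replacing $q_j$ by $q(j/N)$ then changes the first differences of $\log\Delta_k$ by $o(N)$, and so changes $\log\Delta_k$ by $o(k(N-k))$. By Lemma \ref{lem:compare} it changes $\log D_{kl}$ by $o(kl)$. Thus the limit of the symbol depends only on the local geometric means of the quantum parameters.
\end{rem}

\subsection{The round cylinder}

\begin{proof}[Proof of Corollary \ref{cor:cyl}]
At $q_1=\dots=q_{N-1}=1$ the positive critical value is the spectral radius $T_N$. This follows from the positivity of the Schubert classes at that point \cite{R03} and the Perron--Frobenius theorem; see also \cite{Chow}.

The tube with profile $q\equiv1$ is $\xi=2\zeta$, the cylinder of radius $2$. So $x(t)$ is decreasing, and its distribution is that of the axial coordinate $X$ of the exit point of Brownian motion. In cylindrical coordinates $(x,r)$, the function $e^{i\lambda x}I_0(\lambda r)$ is harmonic and bounded on the cylinder. Therefore
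\[
\mathbb E\,e^{i\lambda X}=1/I_0(2\lambda).
\]
The claim about the Chern roots now follows from Theorem \ref{thm:main}(ii).

Let $X'$ be an independent copy of $X$. Since $x(t)$ is decreasing, and $|y|=\frac2\pi\int_0^\infty(1-\cos\lambda y)\lambda^{-2}d\lambda$, we have
\[
\int_0^1(1-2t)\,x(t)\,dt=\frac12\,\mathbb E|X-X'|=\frac1\pi\int_0^\infty\Big(1-\frac1{I_0(2\lambda)^2}\Big)\frac{d\lambda}{\lambda^2}.
\]
Rescaling $\lambda$ gives the limit of $T_N/N^2$.

Finally, $(y^2+4)^{-1/2}=\frac2\pi\int_0^\infty K_0(2\lambda)\cos(\lambda y)\,d\lambda$. So \eqref{eq:symbol} becomes
\[
\frac1N\,\frac{c'(z)}{c(z)}\to\frac2\pi\int_0^\infty\frac{K_0(2\lambda)}{I_0(2\lambda)}\cos(\lambda z)\,d\lambda ,
\]
and setting $z=0$ gives the limit of $c_1/N$.
\end{proof}

\end{document}
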